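\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Constant-free and degree-robust a posteriori error estimation\\
for linear elasticity by symmetric stress reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
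Guaranteed error bounds for incompressible linear elasticity which are based on
weakly symmetric stresses contain local Korn constants. We remove these constants
for a class of conforming and nonconforming displacement-pressure approximations
of arbitrary degree in two and three dimensions. A pointwise symmetric
equilibrated stress and a conforming displacement with exactly prescribed
divergence are computed on the barycentric refinement of vertex patches. The
resulting estimator bounds the energy error with constant one. It is locally
efficient with a constant that is independent of the polynomial degree, the
Lam\'e parameter $\lambda$ and the domain. The main step is a proof that the
divergence on a barycentrically refined simplex has a polynomial-preserving right
inverse with zero boundary values whose norm is bounded independently of the
degree, in any space dimension.
\end{abstract}

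\section{Introduction}

We study guaranteed error bounds for finite element approximations of linear
elasticity which remain valid for incompressible materials. The starting point is
the work of Bertrand, Moldenhauer and Starke \cite{BMS} on the planar quadratic
nonconforming element of Fortin and Soulie \cite{FS}. Building on
\cite{AABR,Kim}, they reconstruct a stress which is symmetric on average over each
triangle and a conforming displacement whose divergence has the right averages.
Up to data oscillation, they obtain for the energy norm of the error
\begin{equation}\label{eq:old}
 \en{(u-u_h,p-p_h)}^2\le 2(\eta_h^R)^2+(2C_K^2+1)(\eta_h^C)^2+8C_K^2(\eta_h^S)^2 .
\end{equation}
The three terms measure the distance to the reconstructed stress, the distance to
the conforming displacement and the remaining asymmetry, and $C_K$ is the largest
element-wise Korn constant. Their symmetry correction solves a global saddle point
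problem, and efficiency is shown only globally.

In this paper both constraints are imposed pointwise, and only problems on vertex
patches are solved. For the new reconstructions, \eqref{eq:old} is replaced by
\begin{equation}\label{eq:new}
 \en{(u-u_h,p-p_h)}^2\le(\eta_h^R)^2+(\eta_h^C)^2
\end{equation}
(Theorem~\ref{thm:rel}). This holds in dimensions $d=2,3$, for all
$\lambda\in(0,\infty]$, with mixed boundary conditions, and for conforming and
nonconforming elements of any degree $k\ge2$. The reconstructions have degree
$k+1$. The estimator is locally efficient with respect to the displacement and
pressure errors, with a constant depending only on shape regularity and, in
particular, not on $k$ (Theorem~\ref{thm:eff}). For the Fortin--Soulie element,
and for Scott--Vogelius elements on barycentric refinements, the local lower bound
holds in the energy norm alone (Theorem~\ref{thm:energy}).

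The passage from such reconstructions to \eqref{eq:new} is the hypercircle
argument of Prager and Synge \cite{PS}. The difficulty is to satisfy the pointwise
constraints without losing control as $k$ grows. We reduce both constraints to the
inversion of the divergence on the barycentric refinement (Alfeld split) of one
simplex. Guzm\'an and Neilan \cite{GN} showed that this is possible in every
dimension, with a bound depending on the degree. Degree-independent bounds are
known in the plane; see Ainsworth and Parker \cite{AP} and, for symmetric tensors,
Aznaran, Hu and Parker \cite{AHP}. Theorem~\ref{thm:div} gives such a bound in
every dimension. To our knowledge it is new for $d\ge3$.

Among earlier estimators, the closest one is that of Bertrand, Kober, Moldenhauer
and Starke \cite{BKMS} for Taylor--Hood elements in two and three dimensions. It
is computed on patches and is locally efficient, but its upper bound contains Korn
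and dev-div constants of the patches, and its efficiency is deduced from a
residual estimator without control of the degree. Exactly symmetric
reconstructions in the plane go back at least to \cite{NWW,AR}. Degree-robust
equilibration originates with Braess, Pillwein and Sch\"oberl \cite{BPS} and was
developed further by Ern and Vohral\'ik \cite{EV15,EV20}. D\"orsek and Melenk
\cite{DM} applied it to elasticity by giving up symmetry, at the price of a
generic constant in the upper bound. Recently, Ding and Li \cite{DL} obtained a
guaranteed and degree-robust estimator for a different discretization, the planar
Hu--Zhang stress-based method with traction boundary conditions. Dong, Wang and
Zhao \cite{DWZ} use divergence-preserving liftings on vertex patches in the
analysis of residual $hp$-estimators for the Stokes equations. We know of no
earlier estimator for displacement-pressure approximations that is both free of
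constants and provably degree-robust in the incompressible limit.

Section~\ref{sec:setting} describes the problem and collects the results we quote.
The upper bound is derived in Section~\ref{sec:rel}, and Section~\ref{sec:div}
treats the inversion of the divergence. The two reconstructions are constructed in
Sections~\ref{sec:stress} and~\ref{sec:disp}, and their efficiency is shown in
Section~\ref{sec:eff}.

\section{Displacement-pressure formulation and assumptions on the approximation}
\label{sec:setting}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope with a
conforming simplicial triangulation $\cT_h$. Its boundary is split into $\Gamma_D$
(of positive measure) and $\Gamma_N$, both unions of sides. Let $\mu>0$,
$\lambda\in(0,\infty]$, $f\in L^2(\Omega)^d$ and $g\in L^2(\Gamma_N)^d$. The
displacement $u\in V:=H^1_{\Gamma_D}(\Omega)^d$, the pressure $p\in L^2(\Omega)$
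and the stress $\sigma=2\mu\eps(u)+pI$ satisfy
\begin{equation}\label{eq:pde}
 (\sigma,\eps(v))=(f,v)+\langle g,v\rangle_{\Gamma_N}\quad\text{for all }v\in V,
 \qquad \dv u=p/\lambda ,
\end{equation}
where $1/\infty=0$. If $\lambda=\infty$ and $\Gamma_N=\emptyset$, the mean of $p$
is set to zero.

By $\cP_n(\cT)$ we denote the possibly discontinuous piecewise polynomials of
degree at most $n$ on a mesh $\cT$. A subscript $h$ on a differential operator
means that it acts element-wise. For a vertex $z$, let $\phi_z$ be the hat
function, $\cT_z$ the set of elements containing $z$, $\omega_z$ their union and
$h_z$ its diameter. The unions of the Dirichlet and Neumann sides containing $z$
are $\Gamma_z^D$ and $\Gamma_z^N$. We write $a\lesssim b$ if $a\le Cb$ with $C$
depending only on $d$ and the shape regularity of the mesh.

As in \cite{CFV}, we assume that each $\omega_z$ is Lipschitz, contractible and
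connected through sides, and that each of the sets $\Gamma_z^D$, $\Gamma_z^N$ and
its complement in $\partial\omega_z$ is empty or connected with Lipschitz
boundary. This is automatic for $d=2$. For $d=3$ it excludes, for instance,
checkerboard patterns of boundary conditions around a vertex.

Let $k\ge2$. We consider approximations $u_h\in\cP_k(\cT_h)^d$ and
$p_h\in\cP_{k-1}(\cT_h)$ and set
\[
 \sigma_h=2\mu\eps_h(u_h)+p_hI,\qquad \xi_h=\dv_hu_h-p_h/\lambda .
\]
Let $f_h$ and $g_h$ be piecewise polynomials of degree at most $k-1$ having the
same moments up to degree one as $f$ and $g$ on each element and each Neumann
side, respectively. With $D(v)=(f-f_h,v)+\langle g-g_h,v\rangle_{\Gamma_N}$, the
residual is
\begin{equation}\label{eq:res}
 \Res(v):=(f_h,v)+\langle g_h,v\rangle_{\Gamma_N}-(\sigma_h,\nabla v)
 =(\sigma-\sigma_h,\eps(v))-D(v),\qquad v\in V .
\end{equation}
Only the following properties of the discretization are needed:
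\begin{itemize}
\item[(A1)] $\Res(v)=0$ for all $v\in V\cap\cP_2(\cT_h)^d$;
\item[(A2)] $(\xi_h,\phi_z)=0$ for all vertices $z$;
\item[(A3)] the jump of $u_h$ on each interior side, and its trace on each
Dirichlet side, are orthogonal to the polynomials of degree one.
\end{itemize}
They hold for the Fortin--Soulie discretization in \cite{BMS}, where $k=2$,
$\xi_h=0$, and the right-hand side is formed with the piecewise linear projections
$f_h,g_h$. They also hold for Taylor--Hood and Scott--Vogelius elements and for
Crouzeix--Raviart elements of degree at least two. Note that $k$ is only an upper
bound for the degrees. A quadratic method with exact data is covered by taking
$k=3$ and quadratic projections $f_h,g_h$.

We use two known results. The first concerns the regularized Poincar\'e operators
of Costabel and McIntosh \cite[Sects.~3 and~4]{CM}.

\begin{lemma}\label{lem:CM}
On a simplex $K$ there are bounded linear operators
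$\mathcal B:L^2(K)\to H^1(K)^d$ and $\mathcal G:H^{-1}(K)^d\to L^2(K)$ which map
polynomials of degree $m$ to polynomials of degree at most $m+1$, such that
$\dv\mathcal Bq=q$ and $\mathcal G\nabla q-q$ is constant for all $q\in L^2(K)$.
\end{lemma}

The second is the stability of unconstrained displacement and non-symmetric stress
reconstructions, applied row by row. For $d=2$ see \cite{BPS,EV15,DEV}. For $d=3$
see \cite{EV20} and, in the form used here, \cite[Cors.~3.4 and~4.1]{CFV}. For a
union $\Gamma$ of sides in $\partial\omega_z$ we set
\[
 H_z(\Gamma)=\{v\in H^1(\omega_z)^d: v=0\text{ on }\partial\omega_z\setminus\Gamma\},
 \qquad H_z=H_z(\Gamma_z^N).
\]
Extension by zero embeds $H_z$ into $V$.

\begin{lemma}\label{lem:known}
Let $\chi\in\cP_k(\cT_z)^{d\times d}$.
\begin{itemize}
\item[(i)] For every $s\in H_z$ there is $s_h\in H_z\cap\cP_{k+1}(\cT_z)^d$ with
$\|\nabla s_h-\chi\|_{\omega_z}\lesssim\|\nabla s-\chi\|_{\omega_z}$.
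\item[(ii)] Let $\tau\in H(\dv,\omega_z)^d$ be such that $\dv\tau$, and $\tau n$
on $\partial\omega_z\setminus\Gamma_z^D$, are piecewise polynomials of degree $k$.
Then there is $\tau_h\in H(\dv,\omega_z)^d\cap\cP_{k+1}(\cT_z)^{d\times d}$, with
rows in the Raviart--Thomas space $RT_k$, which has the same divergence and the
same normal trace on $\partial\omega_z\setminus\Gamma_z^D$ and satisfies
$\|\tau_h-\chi\|_{\omega_z}\lesssim\|\tau-\chi\|_{\omega_z}$.
\end{itemize}
\end{lemma}

\section{A guaranteed error estimator without constants}\label{sec:rel}

As in \cite{BMS}, the error is measured in the energy norm, and stresses are
measured in the compliance (semi)norm:
\[
 \en{(v,q)}^2=2\mu\|\eps_h(v)\|^2+\frac1\lambda\|q\|^2,\qquad
 \|\tau\|_\cA^2=\frac1{2\mu}\|\dev\tau\|^2+\frac1{d(2\mu+d\lambda)}\|\tr\tau\|^2
 \le\frac1{2\mu}\|\tau\|^2 .
\]
Here $\dev\tau=\tau-(\tr\tau)I/d$. Sections~\ref{sec:stress} and~\ref{sec:disp}
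will provide a stress $\sigma_h^R$ and a displacement $u_h^C$ with
\begin{gather}
 \sigma_h^R=(\sigma_h^R)^T,\qquad
 (\sigma_h^R,\nabla v)=(f_h,v)+\langle g_h,v\rangle_{\Gamma_N}
 \quad\text{for all }v\in V,\label{eq:R}\\
 u_h^C\in V,\qquad \dv u_h^C=p_h/\lambda .\label{eq:C}
\end{gather}
The estimator terms and the data oscillation are
\begin{equation}\label{eq:eta}
 \eta_h^R=\|\sigma_h^R-\sigma_h\|_\cA,\qquad
 \eta_h^C=\sqrt{2\mu}\,\|\eps_h(u_h^C-u_h)\|,\qquad
 \osc_h=\sup_{0\ne v\in V}\frac{D(v)}{\sqrt{2\mu}\,\|\eps(v)\|}.
\end{equation}
The last term vanishes if $f=f_h$ and $g=g_h$. In general, a rigid body mode may
be subtracted from $v$ on each element without changing $D(v)$. The element-wise
Korn and trace inequalities then give
\[
 \mu\osc_h^2\lesssim\sum_{T\in\cT_h}h_T^2\|f-f_h\|_T^2
 +\sum_{S\subset\Gamma_N}h_S\|g-g_h\|_S^2 .
\]

Consider the space $Z=\{(v,q)\in V\times L^2(\Omega):\dv v=q/\lambda\}$, where the
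second component is ignored if $\lambda=\infty$. By Korn's inequality it is
complete in the energy norm. It contains $(u,p)$ and $(u_h^C,p_h)$. Let $(s,\pi)$
be the orthogonal projection of $(u_h,p_h)$ onto $Z$ and let
$(v,q)=(u-s,p-\pi)\in Z$. Then
\[
 \en{(u-u_h,p-p_h)}^2=\en{(v,q)}^2+\en{(s-u_h,\pi-p_h)}^2
 \le\en{(v,q)}^2+(\eta_h^C)^2 .
\]
Orthogonality, the relation $q/\lambda=\dv v$, \eqref{eq:pde} and \eqref{eq:R}
lead to
\[
 \en{(v,q)}^2=2\mu(\eps_h(u-u_h),\eps(v))+(p-p_h,\dv v)
 =(\sigma_h^R-\sigma_h,\eps(v))+D(v).
\]
For finite $\lambda$ we have
$\en{(v,q)}^2=2\mu\|\dev\eps(v)\|^2+(2\mu/d+\lambda)\|\dv v\|^2$, while $\dv v=0$
for $\lambda=\infty$. In both cases the Cauchy--Schwarz inequality gives, for
every $\tau$,
\[
 (\tau,\eps(v))=(\dev\tau,\dev\eps(v))+\tfrac1d(\tr\tau,\dv v)
 \le\|\tau\|_\cA\,\en{(v,q)} .
\]
Hence $\en{(v,q)}\le\eta_h^R+\osc_h$, and we have proved the following result.

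\begin{theorem}\label{thm:rel}
If \eqref{eq:R} and \eqref{eq:C} hold, then for all $\lambda\in(0,\infty]$
\[
 \en{(u-u_h,p-p_h)}\le\Big((\eta_h^R+\osc_h)^2+(\eta_h^C)^2\Big)^{1/2}.
\]
\end{theorem}

\section{Inversion of the divergence uniformly in the polynomial degree}
\label{sec:div}

In this section $d\ge2$ is arbitrary. Let $T$ be a simplex with vertices
$a_0,\dots,a_d$, barycentric coordinates $\beta_0,\dots,\beta_d$ and barycenter
$c$. Its Alfeld split $T^A$ consists of the simplices $K_l$, $0\le l\le d$,
obtained by replacing $a_l$ with $c$. We set
$V_n=\cP_n(T^A)^d\cap H_0^1(T)^d$.

\begin{theorem}\label{thm:div}
For every $n\ge0$ and every $q\in\cP_n(T^A)$ with $(q,1)_T=0$ there is
$v\in V_{n+1}$ with $\dv v=q$ and $\|\nabla v\|_T\lesssim\|q\|_T$. The constant
does not depend on $n$.
\end{theorem}

By the Piola transformation we may assume that $T$ is a fixed reference simplex.
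We first construct a right inverse up to a compact remainder. This is done for
right-hand sides vanishing on the boundary of a subsimplex in
Lemmas~\ref{lem:euler}--\ref{lem:bubble}, and the general case is then reduced to
this one. In these three lemmas, $K$ is one of the $K_l$, with barycentric
coordinates $\psi_0,\dots,\psi_d$. Multi-index notation is used, and $e_i$ denotes
a unit multi-index.

\begin{lemma}\label{lem:euler}
Let $\alpha$ be a multi-index and $m\ge N\ge1$. Every $P\in\cP_m(K)$ can be
written as $P=\sum_{|\gamma|=N}\psi^\gamma P_\gamma$ with
$P_\gamma\in\cP_{m-N}(K)$ and
\[
 \sum_{|\gamma|=N}\int_K\psi^{\alpha+\gamma}P_\gamma^2
 \le C(\alpha,N,d)\int_K\psi^\alpha P^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat $N=1$ and to iterate. Write $P$ as a homogeneous polynomial
of degree $m$ in $\psi_0,\dots,\psi_d$ and set $P_i=m^{-1}\partial P/\partial\psi_i$.
Euler's identity gives $P=\sum_i\psi_iP_i$. Since $\sum_i\psi_i=1$,
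\[
 \sum_i\psi_iP_i^2=P^2+\sum_{i<j}\psi_i\psi_j(P_i-P_j)^2
 =P^2+m^{-2}\sum_{i<j}\psi_i\psi_j(\partial_{ij}P)^2 ,
\]
where $\partial_{ij}=\partial/\partial\psi_i-\partial/\partial\psi_j$ is a
derivative along an edge. The Jacobi operator
$P\mapsto-\psi^{-\alpha}\sum_{i<j}\partial_{ij}(\psi^\alpha\psi_i\psi_j\partial_{ij}P)$
is symmetric on $\cP_m(K)$ for the weight $\psi^\alpha$, and its eigenvalues are
$l(l+|\alpha|+d)$, $0\le l\le m$; see \cite[Sect.~5.3]{DX}. Multiplying by
$\psi^\alpha$ and integrating gives the claim with $C=2+|\alpha|+d$.
\end{proof}

\begin{lemma}\label{lem:corner}
If $q\in\cP_m(K)$ is divisible by $\psi_1\cdots\psi_d$, there is
$w\in\cP_{m+1}(K)^d$, divisible by $\psi_1\cdots\psi_d$, with $\dv w=q$ and
$\|w\|_{H^1(K)}\lesssim\|q\|_K$.
\end{lemma}

\begin{proof}
After a Piola transformation, $K$ is the unit simplex and $\psi_i=x_i$ for
$i\ge1$. Let $\ell_i=1-\sum_{j\ne i}x_j$. Displaying only the variable $x_i$,
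define for $a\ge0$
\begin{gather*}
 H_{i,a}F(x_i)=\int_0^1t^aF(tx_i)\,dt,\qquad
 M_i=I+2H_{i,1}-6H_{i,2},\qquad \widetilde M_i=I+2H_{i,0}-6H_{i,1},\\
 N_iF(x_i)=F(x_i)-2H_{i,0}F(x_i)-6\int_{x_i}^{\ell_i}\frac{F(t)}t\,dt .
\end{gather*}
The dilation $x_i\mapsto tx_i$ maps $K$ into itself, so the norm of $H_{i,a}$ on
$L^2(K)$ is at most $(a+1/2)^{-1}$. Moreover
$\partial_iH_{i,a}=H_{i,a+1}\partial_i$ and $\partial_jH_{i,a}=H_{i,a}\partial_j$
for $j\ne i$. Thus $M_i$ and $\widetilde M_i$ are bounded on $H^1(K)$, and
$\partial_i\widetilde M_i=M_i\partial_i$. By Hardy's inequality
$\|\int_x^\ell F(t)t^{-1}dt\|_{L^2(0,\ell)}\le2\|F\|_{L^2(0,\ell)}$, the operator
$N_i$ is bounded on $L^2(K)$.

All these operators commute with multiplication by $x_j$, $j\ne i$. On monomials,
\begin{gather*}
 M_ix_i^s=\frac{s(s+1)}{(s+2)(s+3)}\,x_i^s,\qquad
 \widetilde M_ix_i^s=\frac{(s-1)s}{(s+1)(s+2)}\,x_i^s\qquad(s\ge0),\\
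 N_ix_i^s=\frac{(s+2)(s+3)}{s(s+1)}\,x_i^s-\frac6s\,\ell_i^s\qquad(s\ge1).
\end{gather*}
Hence $M_i$ and $\widetilde M_i$ annihilate the polynomials that do not depend on
$x_i$, and they map every polynomial to a multiple of $x_i$ without raising the
degree. If $F\in\cP_m(K)$ is divisible by $x_i$, then $N_iF\in\cP_m(K)$ and
$M_iN_iF=F$. Also, $N_i$ preserves divisibility by $x_j$ for $j\ne i$.

It follows that $r=N_1\cdots N_dq$ lies in $\cP_m(K)$ and satisfies
$M_d\cdots M_1r=q$. With $\mathcal B$ from Lemma~\ref{lem:CM}, set
\[
 w_l=\widetilde M_l\prod_{i\ne l}M_i\,(\mathcal Br)_l,\qquad l=1,\dots,d .
\]
The factors commute because they are diagonal on monomials. Therefore $w$ is
divisible by $x_1\cdots x_d$ and $\dv w=M_1\cdots M_d\dv\mathcal Br=q$. Finally,
$\|w\|_{H^1(K)}\lesssim\|r\|_K\lesssim\|q\|_K$.
\end{proof}

The remaining side of $K$ is treated with a partition of unity. By
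Lemma~\ref{lem:euler} this can be done without raising the degree.

\begin{lemma}\label{lem:bubble}
Let $n\ge2d+3$ and let $q\in\cP_n(K)$ be divisible by $b=\psi_0\cdots\psi_d$. Then
$q=\dv v+r$ with $v\in\cP_{n+1}(K)^d\cap H_0^1(K)^d$ and
$\|v\|_{H^1(K)}+\|r\|_{H^1(K)}\lesssim\|q\|_K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:euler} to $P=q/b$ with $\alpha=(2,\dots,2)$ and $N=d+2$. For
each $\gamma$ with $|\gamma|=d+2$ choose an index $i=i(\gamma)$ with
$\gamma_i\ge2$. Then $\psi^{2(\gamma-e_i)}\le\psi^\gamma$ on $K$. Hence the
polynomials
\[
 q_i=b\sum_{\gamma:\,i(\gamma)=i}\psi^{\gamma-e_i}P_\gamma\in\cP_{n-1}(K)
\]
satisfy $q=\sum_i\psi_iq_i$ and $\|q_i\|_K\lesssim\|q\|_K$.
Lemma~\ref{lem:corner}, with the vertices renumbered, gives $w_i\in\cP_n(K)^d$
divisible by $\prod_{j\ne i}\psi_j$ with $\dv w_i=q_i$ and
$\|w_i\|_{H^1(K)}\lesssim\|q\|_K$. Take $v=\sum_i\psi_iw_i$ and
$r=-\sum_i\nabla\psi_i\cdot w_i$.
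\end{proof}

From now on $\psi_i$ denotes the hat function on $T^A$ of a vertex
$i\in\{c,a_0,\dots,a_d\}$, and multi-indices are indexed by these $d+2$ points.
We have
\begin{equation}\label{eq:hats}
 \psi_c=(d+1)\beta_l,\qquad \psi_{a_m}=\beta_m-\beta_l\quad(m\ne l)
 \qquad\text{on }K_l .
\end{equation}
Fix $n$. Let $K\in T^A$ and let $\gamma$ be supported on the vertices of $K$. A
function is said to be \emph{of type} $(K,\gamma)$ if it vanishes outside $K$ and
equals $\psi^\gamma P$ on $K$, with $P\in\cP_{n-|\gamma|}(K)$. (For $|\gamma|>n$
this means $P=0$.) The next lemma raises one exponent at the cost of lowering
another one. Its algebraic step is modelled on \cite{GN}. To make that step stable
we insert an average of the kind used in the bubble transform of Falk and Winther
\cite{FW}, with the factor $\psi^\gamma$ kept outside as in the liftings of
Mu\~noz-Sola \cite{MS}.

\begin{lemma}\label{lem:move}
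Let $q$ be of type $(K,\gamma)$. Let $j$ be a vertex of $K$ such that
$G=\supp(\gamma+e_j)$ contains $c$ and at least one other vertex. Then
\[
 q=\dv w+\sum_\nu q_\nu,\qquad w\in V_{n+1},\qquad
 \|w\|_{H^1(T)}+\sum_\nu\|q_\nu\|_T\le C(\gamma,d)\|q\|_T ,
\]
with a number of terms bounded in terms of $d$. Each $q_\nu$ is of type
$(K',\gamma+e_j)$ or $(K',\gamma+e_j-e_i)$, where $K'\supset G$, $i\ne j$ and
$\gamma_i\ge1$.
\end{lemma}

\begin{proof}
\emph{Construction.} The simplices containing $G$ are the $K_l$ with
$a_l\notin G$, and there are at most $d$ of them. By \eqref{eq:hats}, the
gradients of $\psi_j$ on these simplices are $(d+1)\nabla\beta_l$ if $j=c$, and
$\nabla\beta_m-\nabla\beta_l$ if $j=a_m$. In both cases they are linearly
independent. So there is $t\in\R^d$, independent of $q$ and $n$, such that
$(\gamma_j+1)\nabla\psi_j\cdot t$ equals $1$ on $K$ and $0$ on every other
$K'\supset G$.

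Let $J$ be the set of vertices of $K$ other than $j$. Fix a smooth function
$\theta$ with integral one and compact support $Y$ in the interior of $K$. For
$x\in T$ and $y\in K$ define
\[
 \rho(x)=1-\sum_{i\in J}\psi_i(x),\qquad
 F(x,y)=\sum_{i\in J}\psi_i(x)\,i+\rho(x)\,y\in K .
\]
Write $q=\psi^\gamma P$ on $K$ and set
\[
 \bar P(x)=\int_Y\theta(y)P(F(x,y))\,dy,\qquad w=\psi^{\gamma+e_j}\bar P\,t .
\]
The function $\bar P$ is a polynomial of degree at most $n-|\gamma|$ in the hat
functions, so it is continuous on $T$. Since $w$ contains the factor $\psi_c$, we
have $w\in V_{n+1}$. Furthermore, $w$ vanishes on the simplices that do not
contain $G$. On those that do, with $\chi_K$ the characteristic function of $K$,
\begin{equation}\label{eq:move}
 q-\dv w=\chi_K\psi^\gamma(P-\bar P)
 -\sum_{i\ne j,\ \gamma_i\ge1}\gamma_i(\nabla\psi_i\cdot t)\,\psi^{\gamma+e_j-e_i}\bar P
 -\psi^{\gamma+e_j}\,\nabla\bar P\cdot t .
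\end{equation}
On $K$ we have $\rho=\psi_j$, and $F(x,y)=x$ wherever $\psi_j(x)=0$. Thus
$P-\bar P$ is divisible by $\psi_j$ on $K$. The restrictions of the terms in
\eqref{eq:move} to the simplices $K'$ are therefore of the stated types.

\emph{Pointwise bounds.} In the rest of the proof, constants may depend on
$\gamma$. Choose $\kappa>0$ such that all barycentric coordinates of $K$ are at
least $\kappa$ on $Y$. For $y\in Y$,
\begin{equation}\label{eq:coord}
 \psi_i(F(x,y))=\psi_i(x)+\rho(x)\psi_i(y)\quad(i\in J),\qquad
 \psi_j(F(x,y))=\rho(x)\psi_j(y).
\end{equation}
As $\psi_j\le\rho$, it follows that
$\psi_i(F(x,y))\ge\kappa\max\{\psi_i(x),\rho(x)\}$ for every vertex $i$ of $K$.
Consequently
\[
 \psi^\gamma(x)+\psi^{\gamma+e_j-e_i}(x)\lesssim\psi^\gamma(F(x,y)),\qquad
 \psi^{\gamma+e_j}(x)\lesssim\rho(x)\,\psi^\gamma(F(x,y)).
\]
Next, $\rho\,\partial_{x_l}[P(F)]=\partial_{x_l}F\cdot\nabla_y[P(F)]$, where
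$\partial_{x_l}F=\sum_{i\in J}\partial_l\psi_i(x)(i-y)$ is bounded and affine in
$y$. Integration by parts in $y$ gives
$\rho(x)|\nabla\bar P(x)|\lesssim\int_Y|P(F(x,y))|\,dy$. Altogether,
\[
 \psi^\gamma|\bar P|+\psi^{\gamma+e_j-e_i}|\bar P|+\psi^{\gamma+e_j}|\nabla\bar P|
 \lesssim\int_Y|q(F(\cdot,y))|\,dy=:Q\qquad\text{on each }K'\supset G .
\]
The left-hand side controls $w$, $\nabla w$ and, together with $|q|$, all terms of
\eqref{eq:move}. It remains to show that $\|Q\|_{K'}\lesssim\|q\|_K$.

\emph{Bound for the average.} In the interior of $K'$ we have $\rho\ge\psi_j>0$.
The Cauchy--Schwarz inequality and the substitution $\xi=F(x,y)$ for fixed $x$
give
\[
 \|Q\|_{K'}^2\lesssim\int_K|q(\xi)|^2\int_{X(\xi)}\rho(x)^{-d}\,dx\,d\xi,\qquad
 X(\xi)=\{x\in K':\xi\in F(x,Y)\}.
\]
Let $x\in X(\xi)$ and $s=\psi_j(\xi)$. By \eqref{eq:coord},
$s\le\rho(x)\le s/\kappa$ and $|\psi_i(x)-\psi_i(\xi)|\le s/\kappa$ for $i\in J$.
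The hat functions of the vertices outside $J$ sum to $\rho$, so their values at
$x$ lie in $[0,s/\kappa]$. Each barycentric coordinate of $x$ in $K'$ is thus
confined to an interval of length at most $2s/\kappa$. Hence
$|X(\xi)|\lesssim s^d$, and the inner integral is bounded uniformly in $\xi$.
\end{proof}

\begin{proposition}\label{prop:par}
Let $n\ge N:=(d+1)2^d$. Every $q\in\cP_n(T^A)$ can be written as $q=\dv v+r$ with
$v\in V_{n+1}$ and
\[
 \|v\|_{H^1(T)}+\sum_{K\in T^A}\|r\|_{H^1(K)}\lesssim\|q\|_T .
\]
\end{proposition}

\begin{proof}
We say that a function of type $(K,\gamma)$ is at stage $s\in\{1,\dots,d+1\}$ if
$\gamma_i\ge2^{d+1-s}$ on a set $S$ of $s$ vertices. Lemma~\ref{lem:euler} with
$\alpha=0$, applied on each $K$, splits $q$ into terms of type $(K,\gamma)$ with
$|\gamma|=N$. Their norms are $\lesssim\|q\|_T$ since
$\psi^{2\gamma}\le\psi^\gamma$. Each of them has an exponent $\gamma_i\ge2^d$ and
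is thus at stage $1$.

Consider a term at stage $s\le d$. Choose a vertex $j\notin S$ of $K$, taking
$j=c$ if $c\notin S$. Apply Lemma~\ref{lem:move} with this $j$, apply it again to
all resulting terms, and so on, $2^{d-s}$ times in total. Each application raises
$\gamma_j$ by one and lowers every other exponent by at most one. The exponents on
$S$ therefore stay at least $2^{d-s}\ge1$. Hence $G\supset S\cup\{j\}$ always
contains $c$ and another vertex, and $j$ remains a vertex of the current simplex,
so the lemma is applicable throughout. The resulting terms are at stage $s+1$,
with the set $S\cup\{j\}$.

The total number of applications and the size of all exponents are bounded in
terms of $d$. We arrive at $q=\dv w+\sum_\nu q_\nu$ with $w\in V_{n+1}$, all
$q_\nu$ at stage $d+1$, and $\|w\|_{H^1(T)}+\sum_\nu\|q_\nu\|_T\lesssim\|q\|_T$. A
term at stage $d+1$ is divisible by all barycentric coordinates of its simplex.
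Since $N\ge2d+3$, Lemma~\ref{lem:bubble} applies to it, and extension by zero
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
The divergence maps $V_{n+1}$ into the space $Q_n$ of functions in $\cP_n(T^A)$
with zero mean. It therefore suffices to bound the inf-sup constants
\[
 \vartheta_n=\inf_{q\in Q_n}\ \sup_{v\in V_{n+1}}
 \frac{(q,\dv v)_T}{\|q\|_T\|\nabla v\|_T}
\]
from below. By \cite[Thm.~3.1]{GN}, $\dv V_{n+1}=Q_n$, so $\vartheta_n>0$ for
every $n$. Suppose that $\vartheta_n\to0$ along a subsequence. Then $n\to\infty$
along it, and we choose minimizers $q_n$ with $\|q_n\|_T=1$. Passing to a further
subsequence, $q_n\rightharpoonup q$ in $L^2(T)$.

We have $(q,\dv v)_T=0$ for every $v\in\bigcup_nV_n$. This union is dense in
$H_0^1(T)^d$, because it contains all polynomial multiples of
$\beta_0\cdots\beta_d$. Hence $q$ is constant, and $q=0$ since its mean vanishes.
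Write $q_n=\dv v_n+r_n$ as in Proposition~\ref{prop:par}. By Rellich's theorem we
may assume that $r_n$ converges strongly in $L^2(T)$. Then
\[
 1=(q_n,\dv v_n)_T+(q_n,r_n)_T\le\vartheta_n\|\nabla v_n\|_T+(q_n,r_n)_T\to0 ,
\]
which is a contradiction.
\end{proof}

Let $\cT_z^A$ be the mesh obtained by splitting every element of $\cT_z$.
Theorem~\ref{thm:div} carries over to patches by the usual macroelement argument.

\begin{proposition}\label{prop:patch}
Let $\Gamma$ be a union of sides in $\partial\omega_z$ and $n\ge d-1$. Let
$q\in\cP_n(\cT_z^A)$, with $(q,1)_{\omega_z}=0$ if $\Gamma=\emptyset$. Then there
is $w\in H_z(\Gamma)\cap\cP_{n+1}(\cT_z^A)^d$ with $\dv w=q$ and
$\|\nabla w\|_{\omega_z}\lesssim\|q\|_{\omega_z}$.
\end{proposition}

\begin{proof}
Choose a spanning tree of the elements of $\cT_z$, connected through sides. If
$\Gamma\ne\emptyset$, root it at an element with a side in $\Gamma$ and attach
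that side to the tree. For each side $S$ of the tree take the normal field
$c_Sn_S\prod_{z'\in S}\phi_{z'}$, where $z'$ runs over the vertices of $S$. Choose
$c_S$ such that the flux through $S$ equals the integral of $q$ over the subtree
behind $S$. By scaling, the sum $w_0$ of these fields satisfies
\begin{equation}\label{eq:means}
 w_0\in H_z(\Gamma)\cap\cP_d(\cT_z)^d,\qquad \Pi_0\dv w_0=\Pi_0q,\qquad
 \|\nabla w_0\|_{\omega_z}\lesssim\|\Pi_0q\|_{\omega_z}.
\end{equation}
Here and below, $\Pi_m$ is the element-wise $L^2$ projection onto polynomials of
degree $m$. Now apply Theorem~\ref{thm:div} to $q-\dv w_0$ on each $T\in\cT_z$.
\end{proof}

\section{Construction of stresses with pointwise symmetry}\label{sec:stress}

Let $W_z=\{v\in H^1(\omega_z)^d:v=0\text{ on }\Gamma_z^D\}$, and note that
$\phi_zv\in H_z$ for $v\in W_z$. We define $\sigma_z$ as the minimizer of
$\|\tau-\phi_z\sigma_h\|_{\omega_z}$ among all symmetric
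$\tau\in\cP_{k+1}(\cT_z^A)^{d\times d}$ with
\begin{equation}\label{eq:locR}
 (\tau-\phi_z\sigma_h,\nabla v)_{\omega_z}=\Res(\phi_zv)
 \quad\text{for all }v\in W_z .
\end{equation}
By the product rule, \eqref{eq:locR} is equivalent to $\tau\in H(\dv,\omega_z)^d$
together with
\begin{equation}\label{eq:strong}
 \dv\tau=\sigma_h\nabla\phi_z-\phi_zf_h,\qquad
 \tau n=\phi_zg_h\text{ on }\Gamma_z^N,\qquad
 \tau n=0\text{ on }\partial\omega_z\setminus(\Gamma_z^D\cup\Gamma_z^N).
\end{equation}
This is a finite-dimensional quadratic problem with linear constraints. We extend
$\sigma_z$ by zero and set $\sigma_h^R=\sum_z\sigma_z$. Summing \eqref{eq:locR}
over $z$ for $v\in V$ gives \eqref{eq:R}.

\begin{proposition}\label{prop:stress}
The stress $\sigma_z$ exists, is unique, and satisfies
\[
 \|\sigma_z-\phi_z\sigma_h\|_{\omega_z}\lesssim
 r_z:=\sup_{0\ne v\in H_z}\frac{\Res(v)}{\|\nabla v\|_{\omega_z}} .
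\]
\end{proposition}

\begin{proof}
It suffices to find one admissible stress obeying the bound. If
$\Gamma_z^D=\emptyset$, then (A1) gives
\begin{equation}\label{eq:rigid}
 \Res(\phi_zm)=0\quad\text{for all rigid body modes }m .
\end{equation}
Hence, in all cases, there is $y\in W_z$ with
$(\nabla y,\nabla v)_{\omega_z}=\Res(\phi_zv)$ for all $v\in W_z$. We take $y$
with zero mean if $\Gamma_z^D=\emptyset$. The Poincar\'e--Friedrichs inequality
yields $\|\nabla(\phi_zy)\|_{\omega_z}\lesssim\|\nabla y\|_{\omega_z}$, and so
$\|\nabla y\|_{\omega_z}\lesssim r_z$. The field $\phi_z\sigma_h+\nabla y$
satisfies \eqref{eq:locR}, and the data in \eqref{eq:strong} have degree at most
$k$. Lemma~\ref{lem:known}(ii) thus provides
$\tau_h\in\cP_{k+1}(\cT_z)^{d\times d}$ satisfying \eqref{eq:locR} and
$\|\tau_h-\phi_z\sigma_h\|_{\omega_z}\lesssim r_z$.

Let $A=(\tau_h-\tau_h^T)/2$. Since $\sigma_h$ is symmetric,
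$\|A\|_{\omega_z}\lesssim r_z$. If $\Gamma_z^D=\emptyset$, then \eqref{eq:locR}
and \eqref{eq:rigid} show that $A$ has zero mean. By Proposition~\ref{prop:patch}
there are fields $w^{ij}=-w^{ji}$ in $H_z(\Gamma_z^D)\cap\cP_{k+2}(\cT_z^A)^d$
with $\dv w^{ij}=A_{ij}$ and $\|\nabla w^{ij}\|_{\omega_z}\lesssim r_z$. We use
the classical correction by a curl (cf.\ \cite{BBF}), written in a form valid in
every dimension:
\[
 \Phi_{ijl}=-w^{ij}_l+w^{il}_j+w^{jl}_i,\qquad
 \delta_{ij}=\sum_l\partial_l\Phi_{ijl}.
\]
Then $\Phi_{ijl}=-\Phi_{ilj}$ and $\Phi_{ijl}-\Phi_{jil}=-2w^{ij}_l$. The first
identity shows that $\delta$ is piecewise divergence-free and that, on any side,
$\delta n$ involves only tangential derivatives of $\Phi$. As $\Phi$ is continuous
and vanishes on $\partial\omega_z\setminus\Gamma_z^D$, we obtain
$(\delta,\nabla v)_{\omega_z}=0$ for all $v\in W_z$. The second identity gives
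$(\delta-\delta^T)/2=-A$. Therefore $\tau_h+\delta$ is admissible, and
$\|\delta\|_{\omega_z}\lesssim r_z$.
\end{proof}

\section{Construction of a conforming displacement with prescribed divergence}
\label{sec:disp}

We define $u_z$ as the minimizer of $\|\eps_h(v-\phi_zu_h)\|_{\omega_z}$ among all
$v\in H_z\cap\cP_{k+1}(\cT_z^A)^d$ with
\begin{equation}\label{eq:locC}
 \dv v=\phi_zp_h/\lambda+\nabla\phi_z\cdot u_h .
\end{equation}
Since $\sum_z\phi_z=1$ and $\sum_z\nabla\phi_z=0$, the sum $u_h^C=\sum_zu_z$
satisfies \eqref{eq:C}.

\begin{proposition}\label{prop:disp}
The displacement $u_z$ exists, is unique, and satisfies
\[
 \|\eps_h(u_z-\phi_zu_h)\|_{\omega_z}\lesssim
 \|\eps_h(u-u_h)\|_{\omega_z}+\|\xi_h\|_{\omega_z}.
\]
\end{proposition}

\begin{proof}
Uniqueness holds because $H_z$ contains no nonzero rigid body mode. Let $e=u-u_h$.
We first show a patch version of Brenner's inequality \cite{Bre}: there is a rigid
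body mode $m$, with $m=0$ if $\Gamma_z^D\ne\emptyset$, such that
\begin{equation}\label{eq:korn}
 \|\nabla_h(e-m)\|_{\omega_z}+h_z^{-1}\|e-m\|_{\omega_z}
 \lesssim\|\eps_h(e)\|_{\omega_z}.
\end{equation}
Korn's inequality on each $T\in\cT_z$ gives a mode $m_T$ for which this holds on
$T$. On an interior side $S=T\cap T'$, (A3) shows that $m_T-m_{T'}$ is the
$L^2(S)$ projection of $(e|_{T'}-m_{T'})-(e|_T-m_T)$ onto linear polynomials. By
the trace inequality,
$h_z^{-1/2}\|m_T-m_{T'}\|_S\lesssim\|\eps_h(e)\|_{\omega_z}$. The same bound holds
for $m_T$ itself on a Dirichlet side of $T$. A rigid body mode $m'$ is determined
by its values on a side, so scaling gives
$\|\nabla m'\|_{\omega_z}+h_z^{-1}\|m'\|_{\omega_z}\lesssim h_z^{-1/2}\|m'\|_S$.
Passing from element to element proves \eqref{eq:korn}.

Now $s=\phi_z(u-m)$ lies in $H_z$, and $s-\phi_zu_h=\phi_z(e-m)$.
Lemma~\ref{lem:known}(i) with $\chi=\nabla_h(\phi_zu_h)$, combined with
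\eqref{eq:korn}, gives $s_h\in H_z\cap\cP_{k+1}(\cT_z)^d$ with
\[
 \|\nabla_h(s_h-\phi_zu_h)\|_{\omega_z}\lesssim\|\eps_h(e)\|_{\omega_z}.
\]
The defect of $s_h$ in \eqref{eq:locC} is
\[
 q=\phi_zp_h/\lambda+\nabla\phi_z\cdot u_h-\dv s_h
  =\dv_h(\phi_zu_h-s_h)-\phi_z\xi_h\in\cP_k(\cT_z).
\]
If $\Gamma_z^N=\emptyset$, then $q$ has zero mean. Indeed, $s_h$ then vanishes on
$\partial\omega_z$, the integral of $\dv_h(\phi_zu_h)$ vanishes by (A3) and the
divergence theorem on each element, and that of $\phi_z\xi_h$ vanishes by (A2).
Proposition~\ref{prop:patch} gives $w\in H_z\cap\cP_{k+1}(\cT_z^A)^d$ with
$\dv w=q$ and $\|\nabla w\|_{\omega_z}\lesssim\|q\|_{\omega_z}$. The function
$s_h+w$ is admissible and obeys the asserted bound.
\end{proof}

\section{Local efficiency of the estimator}\label{sec:eff}

Let $\eta_T^R$ and $\eta_T^C$ be the terms in \eqref{eq:eta} with the integration
restricted to $T\in\cT_h$. Define
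\[
 \osc_z^2=h_z^2\|f-f_h\|_{\omega_z}^2+h_z\|g-g_h\|_{\Gamma_z^N}^2,\qquad
 |q|_z=\begin{cases}
 \min_{c\in\R}\|q-c\|_{\omega_z}&\text{if }\Gamma_z^N=\emptyset,\\
 \|q\|_{\omega_z}&\text{otherwise.}\end{cases}
\]
For $v\in H_z$, the Friedrichs and trace inequalities give
$|D(v)|\lesssim\osc_z\|\nabla v\|_{\omega_z}$. If $\Gamma_z^N=\emptyset$, then
also $(1,\dv v)=0$. Hence \eqref{eq:res} implies
\[
 r_z\lesssim\mu\|\eps_h(u-u_h)\|_{\omega_z}+|p-p_h|_z+\osc_z .
\]
On $T$ we have $\sigma_h^R-\sigma_h=\sum_{z\in T}(\sigma_z-\phi_z\sigma_h)$ and
$u_h^C-u_h=\sum_{z\in T}(u_z-\phi_zu_h)$. Propositions~\ref{prop:stress}
and~\ref{prop:disp} therefore yield the following lower bound.

\begin{theorem}\label{thm:eff}
Under {\rm(A1)--(A3)}, for every $T\in\cT_h$,
\[
 \eta_T^R+\eta_T^C\lesssim\sum_{z\in T}\Big(
 \sqrt\mu\,\big(\|\eps_h(u-u_h)\|_{\omega_z}+\|\xi_h\|_{\omega_z}\big)
 +\frac1{\sqrt\mu}\big(|p-p_h|_z+\osc_z\big)\Big).
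\]
The constant depends only on $d$ and the shape regularity. It is independent of
$k$, $\lambda$, $\mu$, the mesh size and the domain.
\end{theorem}

The term $\xi_h$ vanishes if the pressure space is $\cP_{k-1}(\cT_h)$. In general
$\xi_h=(p-p_h)/\lambda-\dv_h(u-u_h)$, so that
\[
 \sqrt\mu\,\|\xi_h\|_{\omega_z}\lesssim
 (1+\mu/\lambda)^{1/2}\,\en{(u-u_h,p-p_h)}_{\omega_z}.
\]
The pressure term in Theorem~\ref{thm:eff} is not weighted by $1/\lambda$, so it
is not part of the energy norm for large $\lambda$. We now show that it can be
dropped in two cases.
\begin{itemize}
\item[(a)] $d=k=2$, and $(u_h,p_h)$ is the Fortin--Soulie approximation with
discontinuous linear pressure, as in \cite{BMS}.
\item[(b)] $k\ge d$, $\cT_h$ is the Alfeld split of a triangulation $\cT_H$ whose
patches are connected through sides, and $(u_h,p_h)$ is the Scott--Vogelius
approximation in $(V\cap\cP_k(\cT_h)^d)\times\cP_{k-1}(\cT_h)$.
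\end{itemize}
In both cases the discrete equations are posed with the piecewise $L^2$
projections $f_h,g_h$ of degree $k-1$, and $\xi_h=0$. In case (a), set
$\tilde\omega_z=\omega_z$ and $\tilde\Gamma_z=\Gamma_z^N$. In case (b), let $z'=z$
if $z$ is a vertex of $\cT_H$, and otherwise let $z'$ be any vertex of the element
of $\cT_H$ containing $z$. Then $\tilde\omega_z\supset\omega_z$ denotes the patch
of $z'$ in $\cT_H$, and $\tilde\Gamma_z=\Gamma_{z'}^N$.

\begin{theorem}\label{thm:energy}
In the cases {\rm(a)} and {\rm(b)}, for every $T\in\cT_h$,
\[
 \eta_T^R+\eta_T^C\lesssim\sum_{z\in T}\Big(
 \en{(u-u_h,p-p_h)}_{\tilde\omega_z}
 +\frac{h_z}{\sqrt\mu}\|f-\Pi_{k-2}f\|_{\tilde\omega_z}
 +\sqrt{\frac{h_z}{\mu}}\,\|g-g_h\|_{\tilde\Gamma_z}\Big),
\]
with a constant depending only on $d$ and the shape regularity.
\end{theorem}

\begin{proof}
Set
\[
 E=\mu\|\eps_h(u-u_h)\|_{\tilde\omega_z}+h_z\|f-\Pi_{k-2}f\|_{\tilde\omega_z}
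 +h_z^{1/2}\|g-g_h\|_{\tilde\Gamma_z}.
\]
Since $\osc_z\lesssim E$, by Theorem~\ref{thm:eff} it suffices to show that
$|p-p_h|_z\lesssim E$.

On each element $K\subset\tilde\omega_z$ of $\cT_h$, \eqref{eq:pde} gives
$\nabla p=G_1+G_2$ with
\[
 G_1=-(f-\Pi_{k-2}f)-2\mu\dv\eps(u-u_h),\qquad
 G_2=-\Pi_{k-2}f-2\mu\dv\eps(u_h)\in\cP_{k-2}(K)^d .
\]
Equip $H^{-1}(K)^d$ with the norm dual to $\|\nabla\cdot\|_K$. Then
$\|G_1\|_{H^{-1}(K)}\lesssim E$. Apply the operator $\mathcal G$ of
Lemma~\ref{lem:CM}, transported from a reference simplex. It shows that
$\pi=p-\mathcal GG_1$ differs from $\mathcal GG_2$ by a constant. Thus $\pi$ is
piecewise polynomial of degree $k-1$, and $\|p-\pi\|_{\tilde\omega_z}\lesssim E$.

Let $\sigma^*=2\mu\eps_h(u_h)+\pi I$ and $\zeta=p_h-\pi$, so that
$\|\sigma-\sigma^*\|_{\tilde\omega_z}\lesssim E$ and $\sigma_h-\sigma^*=\zeta I$.
Let $v\in H^1(\tilde\omega_z)^d$ be piecewise polynomial of degree $k$ and vanish
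on $\partial\tilde\omega_z\setminus\tilde\Gamma_z$. It is a discrete test
function, so $\Res(v)=0$ and
\begin{equation}\label{eq:zeta}
 (\zeta,\dv v)=(\sigma-\sigma^*,\eps(v))-D(v)\lesssim E\,\|\nabla v\| .
\end{equation}
If $\tilde\Gamma_z=\emptyset$, we subtract from $\zeta$ its mean over
$\tilde\omega_z$, which does not affect \eqref{eq:zeta}. In that case
$\Gamma_z^N=\emptyset$ as well. It thus remains to show that
$\|\zeta\|_{\tilde\omega_z}\lesssim E$.

In case (b), Proposition~\ref{prop:patch} on the mesh $\cT_H$, with $n=k-1$, gives
an admissible $v$ with $\dv v=\zeta$ and
$\|\nabla v\|\lesssim\|\zeta\|_{\tilde\omega_z}$. The claim follows from
\eqref{eq:zeta}.

In case (a) we use the identity $\dv_h\sigma_h=-\Pi_0f$; see \cite{FS,BMS}. It is
obtained by testing with the nonconforming bubble $b_K=2-3\sum_i\beta_i^2$, which
is orthogonal to linear functions on the edges of $K$ and satisfies
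$(q,b_K)_K=(q,1)_K/2$ for linear $q$. On each $K$ we get
\[
 \nabla\zeta=\dv(\sigma_h-\sigma^*)=f-\Pi_0f+\dv(\sigma-\sigma^*).
\]
As $\nabla\zeta$ is constant on $K$, this gives
\[
 \|\zeta-\Pi_0\zeta\|_K\lesssim h_K\|\nabla\zeta\|_K
 \lesssim\|\nabla\zeta\|_{H^{-1}(K)}\lesssim E .
\]
Finally, let $w_0$ be the piecewise quadratic field in \eqref{eq:means} for
$q=\zeta$ and $\Gamma=\Gamma_z^N$. By \eqref{eq:zeta},
\[
 \|\Pi_0\zeta\|_{\omega_z}^2=(\zeta,\dv w_0)-(\zeta-\Pi_0\zeta,\dv w_0)
 \lesssim E\,\|\Pi_0\zeta\|_{\omega_z},
\]
which completes the proof.
\end{proof}

In case (a), the volume data term is bounded by a multiple of
$h_z^2\|\nabla f\|_{\omega_z}$, which is the kind of term that appears in the
global efficiency result of \cite{BMS}. Theorems~\ref{thm:rel}
and~\ref{thm:energy} thus give, in the setting of that paper, an upper bound with
constant one and a local lower bound in the same norm. In case (b), the estimator
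is equivalent to the energy error up to data oscillation, uniformly in $k$ and
$\lambda$, in two and three dimensions.

\medskip
\noindent{\bf Final remarks.}
The local problems used here are larger than those in \cite{BMS,BKMS}, since they
are posed on split elements with polynomials of degree $k+1$. The constant in
Theorem~\ref{thm:div} comes from a compactness argument on the reference simplex
and is not explicit. It enters only the lower bounds, and neither the computation
of the estimator nor its upper bound requires it. We have not studied effectivity
indices numerically.

\end{document}
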